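\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\lb}{\bar{\lambda}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
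\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Rankin--Selberg products at an Eisenstein prime]{A short proof of the Iwasawa congruences for Rankin--Selberg products at an Eisenstein prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS subject classification: 11F33, 11F67, 11R23.}
\thanks{Keywords: Eisenstein congruence, Rankin--Selberg product, $p$-adic $L$-function, Selmer group.}

\begin{abstract}
Let $p$ be an odd prime, and let $f,h$ be $p$-ordinary newforms of weights $k>l\geq 2$, with $f$ residually irreducible and $h$ residually reducible. Jha, Shekhar and Vangala showed that, modulo a uniformizer, the $p$-adic $L$-function and the characteristic ideal of the Selmer group of $f\otimes h$ factor into those of two twists of $f$. Hence the main conjecture for these twists implies the main conjecture for $f\otimes h$ modulo the uniformizer. We give a short proof. The analytic congruence comes from one Rankin integral at one critical point, and the algebraic congruence from an Euler characteristic count. The four auxiliary hypotheses on the algebraic side are not needed for the application to the main conjecture.
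\end{abstract}

\maketitle

\section*{Introduction}

When a cusp form is congruent to an Eisenstein series, its Iwasawa theory should split modulo $p$ into two simpler pieces. Greenberg and Vatsal \cite{GV} carried this out for elliptic curves. Jha, Shekhar and Vangala \cite{JSV} did so for a Rankin--Selberg product $f\otimes h$ in which $p$ is an Eisenstein prime for the form $h$ of lower weight. They deduce the main conjecture modulo $p$ for $f\otimes h$ from the main conjecture for two twists of $f$, which is often available from the work of Kato \cite{Kato} and Skinner--Urban \cite{SU}. This case is outside the scope of the Euler system divisibility of \cite{KLZ}, which needs residual irreducibility. In this article we give a much shorter proof of their results.

We first fix notation; details follow in \S\ref{sec:prelim} and \S\ref{sec:selmer}. Let $p$ be an odd prime, and fix embeddings of $\bar\Q$ in $\C$ and $\bar\Q_p$. Let $f\in S_k(\Gamma_0(N),\eta)$ and $h\in S_l(\Gamma_0(I),\psi)$ be $p$-ordinary newforms, where $p\nmid N$ and $2\leq l<k$. Let $K$ be a number field containing their coefficients and character values, $K_{\mathfrak p}$ its closure in $\bar\Q_p$, $\cO$ the ring of integers of $K_{\mathfrak p}$, $\varpi\in K$ a uniformizer and $\F=\cO/\varpi$. Put $\Gamma=\Gal(\Q_\cyc/\Q)\cong\Z_p$ and $\Lambda=\cO[[\Gamma]]$. Write $\chi_\cyc$ and $\omega$ for the cyclotomic and Teichm\"uller characters. Choose stable lattices $T_f\subset V_f$ and $T_h\subset V_h$ in the Galois representations of $f$ and $h$, normalised so that arithmetic Frobenius elements have the Hecke eigenvalues as traces. The hypotheses are the following.
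\begin{itemize}
\item[] (red-$h$)\quad There is an exact sequence $0\to\bar\xi_1\to T_h/\varpi\to\bar\xi_2\to0$, with characters $\bar\xi_i\colon G_\Q\to\F^\times$.
\item[] (irr-$f$)\quad The $G_\Q$-module $T_f/\varpi$ is irreducible.
\item[] ($p$-dist)\quad The two characters of the decomposition group $G_p$ occurring in $T_f/\varpi$ are distinct.
\end{itemize}
We assume (red-$h$) and (irr-$f$) throughout. Let $\xi_i$ be the Teichm\"uller lift of $\bar\xi_i$, viewed also as a primitive Dirichlet character, and put $T_{\xi_i}=\cO(\xi_i)$. Let $I_0$ and $M_0$ be the prime-to-$p$ parts of $I$ and of $\operatorname{cond}(\xi_1)\operatorname{cond}(\xi_2)$, so that $M_0\mid I_0$. Set
\[
\Sigma_0=\{r\text{ prime}: r\mid I_0/M_0\text{ or }r^2\mid M_0\}\ \subset\ \Sigma_1=\{r\text{ prime}:r\mid NI_0\},\qquad \Sigma=\Sigma_1\cup\{p,\infty\}.
\]

The letter $\sigma$ will stand for any of $h,\xi_1,\xi_2$, and $S$ for a subset of $\Sigma_1$. Fix $j$ with $l-1\leq j\leq k-2$. Let $\mu^S_{\sigma,j}\in\Lambda$ be the $S$-imprimitive $p$-adic $L$-function of $f\otimes\sigma$ at $s=j+1$, due to Hida for $\sigma=h$ and to Mazur--Tate--Teitelbaum otherwise. Let $X^S_{\sigma,j}$ be the Pontryagin dual of the $S$-imprimitive Greenberg Selmer group over $\Q_\cyc$ of
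\[
A_{\sigma,j}=T_f\otimes T_\sigma\otimes\chi_\cyc^{-j}\otimes K_{\mathfrak p}/\cO .
\]
We omit $S$ when it is empty. We write $C_\Lambda(X)$ for the characteristic ideal, with $C_\Lambda(X)=0$ if $X$ is not torsion.

The Dirichlet series behind $\mu_{\sigma,j}$ may lack part of the Euler factor of $V_f\otimes V_\sigma$ at a prime $r\neq p$ where $f$ and $\sigma$ both ramify. The missing parts form an explicit element $\cE_{\sigma,j}\in\Lambda$ prime to $\varpi$, defined in \eqref{eq:E}, and the primitive $p$-adic $L$-function is $\mu_{\sigma,j}/\cE_{\sigma,j}$. The main conjecture modulo $\varpi$ for $f\otimes\sigma$ is therefore the congruence
\begin{equation}\label{IMC}
(\mu_{\sigma,j})\equiv \cE_{\sigma,j}\,C_\Lambda(X_{\sigma,j})\mod\varpi. \tag{IMC$_\varpi$}
\end{equation}
We prove the three main results of \cite{JSV} in the following form.

\begin{theorem}[Theorem \ref{thm:analytic}]\label{A}
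Assume $(p$-$\mathrm{dist})$, and if $p=3$ assume that $\Gamma_0(N)/\{\pm1\}$ is torsion-free. For every $S\supset\Sigma_0$,
\[
(\mu^S_{h,j})\equiv(\mu^S_{\xi_1,j})(\mu^S_{\xi_2,j})\mod\varpi .
\]
\end{theorem}

\begin{theorem}[Theorem \ref{thm:algebraic}]\label{B}
Suppose that $S$ contains $\Sigma_0$ and the primes dividing $(N,M_0)$; in particular $S=\Sigma_0$ is allowed if $(N,M_0)=1$. Then
\[
C_\Lambda(X^S_{h,j})\equiv C_\Lambda(X^S_{\xi_1,j})\,C_\Lambda(X^S_{\xi_2,j})\mod\varpi .
\]
\end{theorem}

\begin{corollary}[Theorem \ref{thm:main}]\label{C}
Under the hypotheses of Theorem \ref{A}, if \eqref{IMC} holds for $f\otimes\xi_1$ and $f\otimes\xi_2$, then it holds for $f\otimes h$.
\end{corollary}

\begin{remark}
We compare these statements with \cite[Theorems 0.1, 0.2 and Corollary 0.3]{JSV}.
\begin{enumerate}
\item[(i)] The last two results there have four further hypotheses: $(N,M_0)=1$; a condition on the order of $\psi$ on inertia groups; cotorsion of the Selmer group together with the vanishing of an $H^2$; and, for certain $j$, the splitting of $T_h/\varpi$ on inertia at $p$. Corollary \ref{C} needs none of them. Theorem \ref{B} needs only the first, and only in order to take $S=\Sigma_0$.
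\item[(ii)] We have $\cE_{\xi_i,j}=1$ if $(N,M_0)=1$. We have $\cE_{h,j}=1$ if $(N,I)=1$, and also in all the examples of \cite{JSV}. The factor does not appear in \cite[\S6]{JSV}, because the two kinds of Euler factor are identified there. When they differ, the $p$-adic $L$-function in \cite[Corollary 0.3]{JSV} has to be read as the primitive one; see Example \ref{ex:2}.
\item[(iii)] Our $M_0$ and $\Sigma_0$ are those of \cite[\S2]{JSV}. We define $\mu^S_{\sigma,j}$ as $\mu_{\sigma,j}$ times Euler factors, which is the description used in \cite[\S6]{JSV}. For $\sigma=\xi_i$ the twist by $\omega^{-j}$ is used there in place of $\chi_\cyc^{-j}$. These characters agree over $\Q_\cyc$, so by \eqref{eq:rank} the characteristic ideals agree modulo $\varpi$.
\end{enumerate}
\end{remark}

Both congruences are equalities of valuations in the discrete valuation ring $\Lambda/\varpi$. On the analytic side, this valuation can be read off from the values at very ramified characters, and those values are needed only up to units. Kummer congruences move us to the point $s=k-1$, where the Rankin integral involves a holomorphic Eisenstein series. That integral is linear in the form of weight $l$ and preserves integrality, so $h$ may be replaced by an Eisenstein series. The form $f$ is never twisted or depleted. This removes the auxiliary twist of \cite{JSV}, the comparison of periods at different levels through Ihara's lemma, and the exact computation of root numbers.

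On the algebraic side, we replace the kernel of the localisation map by its mapping fibre, which is an exact functor of the coefficients. Tate's Euler characteristic formulas show that its $H^2$ vanishes as soon as its $H^1$ is finite, and the rest follows from long exact sequences. We need no description of residual local conditions, no theorem on pseudo-null submodules and no cotorsion theorem.

Several ideas are borrowed. The use of imprimitive objects comes from \cite{GV}, and the choice and factorisation of the Eisenstein series follow \cite{JSV}. The computation in Proposition \ref{prop:rankin} is the method of Shimura \cite{Sh} and Hida \cite{H1,H2} at a single point. Congruences obtained from Rankin's method also appear in \cite{Bou,DG,RSV}. The mapping fibre is a Selmer complex in the sense of Nekov\'a\v{r} \cite{Nek}; such complexes are applied to congruences in \cite{FS}. Lemma \ref{lem:H2} adapts an Euler characteristic argument of Greenberg \cite{Gr1}, who proved an analogue of Theorem \ref{B} for Artin twists of elliptic curves in \cite{Gr2}. We use no result proved in \cite{JSV}. Like that paper, we quote the existence of the $p$-adic $L$-functions (Theorem \ref{thm:measures}) and Hida's comparison of their periods (Theorem \ref{thm:period}).

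In \S\ref{sec:prelim} we collect the definitions. The analytic congruence occupies \S\ref{sec:rankin} and \S\ref{sec:analytic}, and the algebraic one \S\ref{sec:selmer} and \S\ref{sec:algebraic}. They are combined in \S\ref{sec:imc} and illustrated in \S\ref{sec:examples}.

\section{Preliminaries and setup}\label{sec:prelim}

\subsection{Ideals modulo $\varpi$}
Fix a topological generator $\gamma$ of $\Gamma$. For $\Phi\in\Lambda$, let $\lb(\Phi)\in\Z_{\geq0}\cup\{\infty\}$ be the valuation of its image in $\Lambda/\varpi=\F[[\gamma-1]]$. Then $(\Phi)\equiv(\Phi')\bmod\varpi$ if and only if $\lb(\Phi)=\lb(\Phi')$. For a finitely generated $\Lambda$-module $X$, let $\lb(X)$ be the value of $\lb$ on a generator of $C_\Lambda(X)$. By the structure theorem,
\begin{equation}\label{eq:rank}
\lb(X)=\operatorname{rank}_\cO X\ \text{ if $X$ is finitely generated over $\cO$},\qquad \lb(X)=\infty\ \text{ otherwise}.
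\end{equation}

\begin{lemma}\label{lem:detect}
Let $\Phi,\Phi'\in\Lambda$. Suppose that the ideals $(\phi(\Phi),\varpi)$ and $(\phi(\Phi'),\varpi)$ of $\bar\Z_p$ coincide for infinitely many finite order characters $\phi$ of $\Gamma$. Then $\lb(\Phi)=\lb(\Phi')$.
\end{lemma}

\begin{proof}
For $\phi\neq1$, the first ideal has valuation $\min\{\lb(\Phi)\,v_p(\phi(\gamma)-1),\,v_p(\varpi)\}$. The positive number $v_p(\phi(\gamma)-1)$ tends to $0$ as the order of $\phi$ grows.
\end{proof}

\subsection{Euler factors}
Let $r\neq p$ be a prime, $\cI_r$ its inertia group and $V_\sigma=T_\sigma\otimes K_{\mathfrak p}$. Using coinvariants, define polynomials in $\cO[Y]$ by
\begin{gather*}
H_r(\sigma,Y)=\det\big(1-Y\Frob_r\mid (V_\sigma)_{\cI_r}\big),\qquad
Q_r(\sigma,Y)=\det\big(1-Y\Frob_r\mid (V_f)_{\cI_r}\otimes(V_\sigma)_{\cI_r}\big),\\
P_r(\sigma,Y)=\det\big(1-Y\Frob_r\mid (V_f\otimes V_\sigma)_{\cI_r}\big).
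\end{gather*}
By local-global compatibility \cite{Car}, $H_r(h,Y)$ is the Hecke polynomial of $h$ at $r$, and the conductor of $V_h$ away from $p$ is $I_0$. The corresponding statements hold for $f$. Clearly $Q_r$ divides $P_r$, with equality if $V_f$ or $V_\sigma$ is unramified at $r$.

Let $\gamma_x$ be the image of $x\in\Z_p^\times=\Gal(\Q(\mu_{p^\infty})/\Q)$ in $\Gamma$, and put
\begin{equation}\label{eq:E}
\mathcal P_r(\sigma)=P_r(\sigma,r^{-1-j}\gamma_r),\qquad
\mathcal Q_r(\sigma)=Q_r(\sigma,r^{-1-j}\gamma_r),\qquad
\cE_{\sigma,j}=\prod_{r\in\Sigma_1}\mathcal P_r(\sigma)/\mathcal Q_r(\sigma).
\end{equation}
These elements of $\Lambda$ have finite $\lb$, since $\gamma_r$ has infinite order and is therefore transcendental over $\F$.

\begin{lemma}\label{lem:euler}
Let $r\in\Sigma_1\smallsetminus\Sigma_0$. Then $\mathcal Q_r(h)\equiv\mathcal Q_r(\xi_1)\mathcal Q_r(\xi_2)\bmod\varpi$. If also $r\nmid(N,M_0)$, then $\mathcal P_r(\sigma)=\mathcal Q_r(\sigma)$ for each $\sigma$.
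\end{lemma}

\begin{proof}
The conductor exponents of $V_h$ and $\xi_1\oplus\xi_2$ at $r$ are equal and at most $1$. We claim that $H_r(h,Y)\equiv H_r(\xi_1,Y)H_r(\xi_2,Y)$. This is clear if the exponent is $0$. If it is $1$, exactly one $\bar\xi_i$ is unramified at $r$, and $(V_h)_{\cI_r}$ is a line. The reduction of the character of $G_r$ on this line is unramified and occurs in $T_h/\varpi$, so it is that $\bar\xi_i$. This proves the claim.

The first assertion follows, because $Q_r(\sigma,Y)=\prod_\alpha H_r(\sigma,\alpha Y)$, where $\alpha$ runs over the eigenvalues of $\Frob_r$ on $(V_f)_{\cI_r}$. For the second, note that $r\nmid N$ or $r\nmid I_0$.
\end{proof}

\subsection{Modular forms and measures}
We call an algebraic number \emph{integral} if it lies in $\bar\Z_p$, and a modular form integral if its Fourier coefficients $a(t,F)$ are. We write $x\sim y$ if $x$ is a $p$-adic unit times $y$. In weight $\kappa$ we put $F|\alpha=(\det\alpha)^{\kappa/2}(cz+d)^{-\kappa}F(\alpha z)$ for $\alpha=\mat{*}{*}{c}{d}$. Further,
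\[
\tau_J=\mat{0}{-1}{J}{0},\quad F^\rho=\sum\overline{a(t,F)}q^t,\quad F\otimes\phi=\sum\phi(t)a(t,F)q^t,\quad
\langle F,F'\rangle_J=\int_{\Gamma_0(J)\backslash\mathbb H}\overline{F}F'y^{\kappa-2}\,dx\,dy .
\]
We write $e(x)=\exp(2\pi ix)$, and $G(\phi)$ for the Gauss sum of $\phi$.

Let $f_0\in S_k(\Gamma_0(Np),\eta)$ be the ordinary $p$-stabilisation of $f$. Enlarge $K$ inside $K_{\mathfrak p}$ so that it contains $a(p,f_0)$, and put $\mathcal W=\cO\cap K$. The Hecke algebra of $S_k(\Gamma_0(Np),\eta)$ over $K$ contains an idempotent $1_{f_0}$ projecting onto the line spanned by $f_0$. The congruence number $c(f_0)$ is a generator of the ideal of those $c\in\mathcal W$ for which $c\,1_{f_0}$ is a $\mathcal W$-linear combination of Hecke operators $T(t)$. Hida's period is
\[
\Omega_f=p^{(k-2)/2}\langle f_0^\rho|\tau_{Np},f_0\rangle_{Np}/c(f_0).
\]
The differential $f_0(z)(zX+Y)^{k-2}dz$ defines a parabolic cohomology class of $\Gamma_0(Np)$ with values in the homogeneous polynomials of degree $k-2$, twisted by $\eta$. The canonical periods $\Omega^\pm$ are defined by writing the $\pm$-parts of this class as $\Omega^\pm$ times generators of the corresponding eigenspaces with coefficients in $\mathcal W$.

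For a Dirichlet character $\phi$ of conductor $p^n$ with $n>\max\{1,v_p(I)\}$, put
\[
L^S(s,f\times\sigma,\phi)=\prod_{r\notin S\cup\{p\}}Q_r(\sigma,\phi(r)r^{-s})^{-1}.
\]
For $S=\emptyset$ and $\sigma=\xi_i$ this is $\sum a(t,f)\xi_i\phi(t)t^{-s}$. For $S=\emptyset$ and $\sigma=h$ it is $D_{NIp}(s,f_0,h\otimes\phi)$, by \cite[Lemma 1]{Sh}. Here, for a form $F$ of weight $l$ and character $\psi'$,
\[
D_J(s,f_0,F)=\sum_{(d,J)=1}\eta\psi'(d)\,d^{\,k+l-2-2s}\cdot\sum_{t\geq1}a(t,f_0)a(t,F)t^{-s}.
\]
The form $h\otimes\phi$ is a newform of level $I_0p^{2n}$, so $(h^\rho\otimes\bar\phi)|\tau_{I_0p^{2n}}=W(\phi)\,h\otimes\phi$ for a constant $W(\phi)$.

For a measure $\mu\in\cO[[\Z_p^\times]]$, write $\mu(b,\phi)=\int x^b\bar\phi(x)\,d\mu$. Since $x\equiv\omega(x)\bmod p$, we have the Kummer congruences
\begin{equation}\label{eq:kummer}
\mu(b,\phi)\equiv\mu(b',\phi\omega^{b'-b})\mod\varpi\qquad(b,b'\in\Z).
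\end{equation}
The following is all that we use about the $p$-adic $L$-functions.

\begin{theorem}[Hida {\cite[Theorem 5.1 and \S8]{H2}}; Mazur--Tate--Teitelbaum {\cite[I, \S14]{MTT}}]\label{thm:measures}
There are measures $\mu_\sigma\in\cO[[\Z_p^\times]]$ such that, for $\phi$ as above and $\xi\in\{\xi_1,\xi_2\}$,
\begin{align}
\mu_h(b,\phi)&\sim W(\phi)\,p^{n(2b+2-l)}\,b!\,(b-l+1)!\,\frac{L(b+1,f\times h,\phi)}{(2\pi i)^{2b+3-l}\,\Omega_f}&&(l-1\leq b\leq k-2),\label{eq:hida}\\
\mu_\xi(b,\phi)&\sim\frac{p^{n(b+1)}\,b!}{G(\xi\phi)}\,\frac{L(b+1,f\times\xi,\phi)}{(2\pi i)^{b+1}\,\Omega^{\pm}},\quad\pm=(-1)^b\xi\phi(-1)&&(0\leq b\leq k-2).\label{eq:mtt}
\end{align}
\end{theorem}

The suppressed units are products of roots of unity, powers of $a(p,f_0)$ and half-integral powers of integers prime to $p$. We have multiplied Hida's measure by $x^{1-l}$, so that $b$ corresponds to $s=b+1$ in both formulas. For the integrality of $\mu_\xi$ under (irr-$f$), see \cite[\S4]{Kit} and \cite[\S1]{Vat}.

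Let $[x]$ be the Dirac measure at $x$, and put
\[
\mu_\sigma^S=\mu_\sigma\prod_{r\in S}Q_r(\sigma,r^{-1}[r^{-1}]),\qquad \mu^S_{\sigma,j}=\int x^j\gamma_x^{-1}\,d\mu^S_\sigma\in\Lambda .
\]
Then \eqref{eq:hida} and \eqref{eq:mtt} hold for $\mu^S_\sigma$ with $L^S$ in place of $L$. For finite order characters $\phi$ of $\Gamma$ we have $\phi(\mu^S_{\sigma,j})=\mu^S_\sigma(j,\phi)$. Finally,
\begin{equation}\label{eq:imprim}
\mu^S_{\sigma,j}=\mu_{\sigma,j}\prod_{r\in S}\mathcal Q_r(\sigma).
\end{equation}

\section{Towards the congruence of the $p$-adic $L$-functions}\label{sec:rankin}

In this section we show that congruent forms of weight $l$ have congruent Rankin--Selberg values at $s=k-1$. Throughout, $J$ is a positive integer prime to $p$, $a\geq1$, and $\phi$ is a primitive character of conductor $p^n$, where $n=2\nu$ is even and $\nu\geq a$.

We use the $q$-expansion principle in the following form \cite[VII, Corollaire 3.12]{DR}: if $F$ is an integral form on $\Gamma(Jp^a)$ and $\delta\in\Gamma_0(p^a)$, then $F|\delta$ is integral. It follows that, for such $F$,
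\begin{equation}\label{eq:qexp}
F|\alpha\text{ is integral for every }\alpha\in\mathrm{GL}_2^+(\Z_{(p)})\text{ that is upper triangular modulo }p^a .
\end{equation}
Indeed, $\alpha=\delta\beta$ with $\delta\in\Gamma_0(p^a)$ and $\beta\in\mathrm{GL}_2^+(\Z_{(p)})$ upper triangular. The matrix $\beta$ only rescales the exponents and multiplies the coefficients by units.

The next lemma combines the matrix identity behind the functional equation of a twist (cf.\ \cite[\S4.3]{Miy}) with the classical evaluation of Gauss sums to a square modulus (cf.\ \cite[\S12.3]{IK}).

\begin{lemma}\label{lem:twist}
We have $G(\phi)\sim p^{n/2}$. If $g\in M_l(\Gamma_1(Jp^a))$ is integral, then $(g\otimes\phi)|\tau_{Jp^{2n}}$ is integral, and its $t$-th coefficient is zero whenever $p\mid t$.
\end{lemma}

\begin{proof}
As $\phi$ is primitive, there is a $c$ prime to $p$ with $\phi(1+p^\nu x)=e(-cx/p^\nu)$ for all $x\in\Z$. Let $B$ be any function on $(\Z/p^\nu)^\times$. Writing $v=v_0(1+p^\nu x)$ and summing over $x\bmod p^\nu$ gives
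\begin{equation}\label{eq:phase}
\sum_{v\in(\Z/p^n)^\times}B(v)\phi(v)e(tv/p^n)=
\begin{cases}
p^\nu B(v_0)\phi(v_0)e(tv_0/p^n)&\text{if }p\nmid t,\text{ where }tv_0\equiv c\bmod p^\nu,\\
0&\text{if }p\mid t.
\end{cases}
\end{equation}
Taking $B=1$ and $t=1$ proves the first assertion.

For integers $u,v$ with $Juv\equiv-1\bmod p^n$, we have
\[
\begin{pmatrix}1&u/p^n\\0&1\end{pmatrix}\tau_{Jp^{2n}}=p^n\,w_{u,v}\begin{pmatrix}1&v/p^n\\0&1\end{pmatrix},\qquad
w_{u,v}=\begin{pmatrix}Ju&-(1+Juv)/p^n\\Jp^n&-Jv\end{pmatrix}.
\]
Since $\det w_{u,v}=J$, the form $g_v=g|w_{u,v}$ is integral by \eqref{eq:qexp}. It depends only on $v\bmod p^a$, because
\[
w_{u,v}w_{u',v'}^{-1}=\begin{pmatrix}1+Ju(v-v')&*\\Jp^n(v-v')&1-Ju'(v-v')\end{pmatrix}\in\Gamma_1(Jp^a)\quad\text{if }v\equiv v'\bmod p^a .
\]
It has period $1$, because $w_{u,v}\mat{1}{1}{0}{1}=w_{u,v-p^n}$. Now $G(\bar\phi)\,g\otimes\phi=\sum_u\bar\phi(u)g(z+u/p^n)$ and $\bar\phi(u)=\phi(-Jv)$. Hence
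\[
a\big(t,(g\otimes\phi)|\tau_{Jp^{2n}}\big)=\frac{\phi(-J)}{G(\bar\phi)}\sum_{v\in(\Z/p^n)^\times}a(t,g_v)\phi(v)e(tv/p^n),
\]
and we conclude by \eqref{eq:phase}.
\end{proof}

\begin{lemma}\label{lem:pr}
The linear form $\pr(F)=p^{(k-2)/2}\langle f_0^\rho|\tau_{Np},F\rangle_{Np}/\Omega_f$ takes integral values on the integral forms $F\in M_k(\Gamma_0(Np),\eta)$.
\end{lemma}

\begin{proof}
The map $\pr$ kills Eisenstein series, and on cusp forms the adjoint of $T(t)$ is its conjugate by $\tau_{Np}$. So $\pr(F|T(t))=a(t,f_0)\pr(F)$ for all $F$. As $\pr(f_0)=c(f_0)$, for cuspidal $F$ we get $\pr(F)=a(1,F|c(f_0)1_{f_0})$, which is integral.

For a prime $r\equiv1\bmod Np$, the operator $T(r)-1-r^{k-1}$ kills the Eisenstein series. It therefore sends integral forms to integral cusp forms, and it multiplies $\pr$ by $a(r,f)-1-r^{k-1}$. It remains to find such an $r$ with $a(r,f)\not\equiv2\bmod\varpi$. If there were none, then by Chebotarev's theorem $G_{\Q(\mu_{Np})}$ would act on $T_f/\varpi$ through a $p$-group. It would fix a non-zero vector, and so act trivially by (irr-$f$). Then $G_\Q$ would act through an abelian group and preserve the two eigenlines of complex conjugation, contradicting (irr-$f$).
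\end{proof}

Now suppose that $N\mid J$. For $g\in M_l(\Gamma_0(Jp^a),\psi_g)$, put
\[
\cL(g,\phi)=p^{n(2k-l-2)}\,(k-2)!\,(k-l-1)!\,\frac{D_{Jp}(k-1,f_0,g\otimes\phi)}{(2\pi i)^{2k-l-1}\,\Omega_f}.
\]

\begin{proposition}\label{prop:rankin}
Let $g,g'$ be integral forms of weight $l$ on $\Gamma_0(Jp^a)$ with characters $\psi_g,\psi_{g'}$. If $g\equiv g'$ and $\psi_g\equiv\psi_{g'}\bmod\varpi$, then $\cL(g,\phi)$ and $\cL(g',\phi)$ are integral and congruent modulo $\varpi$.
\end{proposition}

\begin{proof}
Put $m=k-l$ and $J'=Jp^{2n}$. The character $\chi=\eta\psi_g\phi^2$ modulo $J'$ has parity $(-1)^m$, and it is non-principal because $n>a$. Let $E$ be the value at $s=0$ of
\[
\sum_{(c,d)\neq(0,0)}\chi(d)(cJ'z+d)^{-m}|cJ'z+d|^{-2s}.
\]
Then $E\in M_m(\Gamma_0(J'),\bar\chi)$, so $\Psi=(g\otimes\phi)E$ lies in $M_k(\Gamma_0(J'),\bar\eta)$. Rankin's unfolding and Hecke's Fourier expansion, both valid for all $m\geq1$ (see \cite[\S\S2--3]{Sh} and \cite[\S7.2]{Miy}), read
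\begin{gather}
\langle f_0^\rho,\Psi\rangle_{J'}=2\,(k-2)!\,(4\pi)^{1-k}D_{Jp}(k-1,f_0,g\otimes\phi),\label{eq:unfold}\\
E|\tau_{J'}=\frac{2(-2\pi i)^m}{(m-1)!\,J'^{\,m/2}}\,E_\chi,\qquad E_\chi=\text{constant}+\sum_{b,d\geq1}\chi(d)b^{m-1}q^{bd}.\label{eq:eis}
\end{gather}
Put $R_g=\big((g\otimes\phi)|\tau_{J'}\cdot E_\chi\big)\big|U_p^{2n-1}$. By Lemma \ref{lem:twist}, the constant term of $E_\chi$ does not contribute to $R_g$, and $R_g$ is integral. Applying that lemma to $(g-g')/\varpi$ and using $\psi_g\equiv\psi_{g'}$, we also get $R_g\equiv R_{g'}\bmod\varpi$.

We now take the trace of $\Psi$ to level $Np$, in two steps. The matrices $\mat{1}{0}{Jpx}{1}$ with $x\bmod p^{2n-1}$ represent $\Gamma_0(J')\backslash\Gamma_0(Jp)$, and $p^{2n-1}\mat{1}{0}{Jpx}{1}\tau_{Jp}=\tau_{J'}\mat{1}{-x}{0}{p^{2n-1}}$. Therefore
\[
(\Tr_{J'/Jp}\Psi)|\tau_{Jp}=p^{(2n-1)(1-k/2)}\,\Psi|\tau_{J'}|U_p^{2n-1}=C_0R_g,\qquad
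C_0=p^{(2n-1)(1-k/2)}\frac{2(-2\pi i)^m}{(m-1)!\,J'^{\,m/2}}.
\]
In particular $R_g$ has level $Jp$. Next, $(\Tr_{J'/Np}\Psi)|\tau_{Np}=C_0F_g$, where
\[
F_g=\sum_{\delta\in\Gamma_0(Jp)\backslash\Gamma_0(Np)}\eta(\delta_{22})\,R_g\big|\tau_{Jp}^{-1}\delta\tau_{Np},\qquad
\tau_{Jp}^{-1}\delta\tau_{Np}=\begin{pmatrix}\delta_{22}N/J&-\delta_{21}/(Jp)\\-\delta_{12}Np&\delta_{11}\end{pmatrix}.
\]
These matrices lie in $\mathrm{GL}_2^+(\Z_{(p)})$ and are upper triangular modulo $p$. By \eqref{eq:qexp}, applied to $R_g$ and to $(R_g-R_{g'})/\varpi$, the forms $F_g,F_{g'}\in M_k(\Gamma_0(Np),\eta)$ are integral and congruent modulo $\varpi$.

The left side of \eqref{eq:unfold} equals $C_0\langle f_0^\rho|\tau_{Np},F_g\rangle_{Np}=C_0\,p^{1-k/2}\,\Omega_f\pr(F_g)$. Collecting the constants gives
\[
\cL(g,\phi)=(-1)^m(-2i)^{k-1}J^{-m/2}\pr(F_g).
\]
The factor in front is a unit independent of $g$, so Lemma \ref{lem:pr} completes the proof.
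\end{proof}

\section{Periods and the congruence of the $p$-adic $L$-functions}\label{sec:analytic}

Formulas \eqref{eq:hida} and \eqref{eq:mtt} involve different periods. They are compared by Hida's congruence number formula, which concerns $f$ alone and is quoted in the same form in \cite[\S3]{JSV}. It is the only place where ($p$-dist) and the condition at $p=3$ are used.

\begin{theorem}[Hida \cite{H3}, {\cite[Theorems 5.16 and 5.20]{H4}}]\label{thm:period}
Assume $(\mathrm{irr}$-$f)$ and $(p$-$\mathrm{dist})$, and if $p=3$ assume that $\Gamma_0(N)/\{\pm1\}$ is torsion-free. Then $\Omega_f\sim\Omega^+\Omega^-$.
\end{theorem}

\begin{theorem}\label{thm:analytic}
Under the hypotheses of Theorem \ref{thm:period}, $\lb(\mu^S_{h,j})=\lb(\mu^S_{\xi_1,j})+\lb(\mu^S_{\xi_2,j})$ for every $S\supset\Sigma_0$.
\end{theorem}

\begin{proof}
By \eqref{eq:imprim} and Lemma \ref{lem:euler}, we may assume that $S=\Sigma_1$. Put $\theta=\xi_1\omega^{1-l}$. Taking determinants in (red-$h$) gives $\theta\xi_2\equiv\psi\bmod\varpi$ on integers prime to $pI$. In particular $\theta\xi_2(-1)=(-1)^l$, and $\xi_1\xi_2$ is odd. Consider
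\[
h^\circ=\sum_{(t,NIp)=1}a(t,h)q^t,\qquad g^\circ=\sum_{(t,NIp)=1}\Big(\sum_{d\mid t}\theta(d)d^{\,l-1}\xi_2(t/d)\Big)q^t .
\]
These are modular forms of weight $l$ with characters $\psi$ and $\theta\xi_2$ \cite[Lemma 4.6.5 and \S4.7]{Miy}. They have a common level $Jp^a$, which we choose divisible by $NIp$ and with no other prime factors. For $r\nmid NIp$, the Euler polynomial of $g^\circ$ is $(1-\theta(r)r^{l-1}Y)(1-\xi_2(r)Y)$, which is congruent to $H_r(h,Y)$. Hence $h^\circ\equiv g^\circ\bmod\varpi$.

Let $\phi$ be a character of $\Gamma$ of conductor $p^n$, with $n\geq2a$ even. Put $\phi_1=\phi\omega^{k-l-1-j}$ and $\phi_2=\phi\omega^{k-2-j}$; these also have conductor $p^n$. Lemma \ref{lem:twist}, applied with tame level $I_0$ to $h^\rho\otimes\bar\phi_2$ and to $h\otimes\phi_2$, shows that $W(\phi_2)$ and its inverse are integral. So \eqref{eq:hida} gives
\[
\mu_h^S(k-2,\phi_2)\sim\cL(h^\circ,\phi_2).
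\]
Since $\theta\phi_2=\xi_1\phi_1$, comparing Euler products by \cite[Lemma 1]{Sh} yields
\[
D_{Jp}(k-1,f_0,g^\circ\otimes\phi_2)=L^S(k-l,f\times\xi_1,\phi_1)\,L^S(k-1,f\times\xi_2,\phi_2).
\]
The signs attached to these two values in \eqref{eq:mtt} are $(-1)^j\xi_1(-1)$ and $(-1)^j\xi_2(-1)$, which are opposite. Gauss sums of conductor prime to $p$ are units, so $G(\xi_1\phi_1)G(\xi_2\phi_2)\sim p^n$ by Lemma \ref{lem:twist}. Thus \eqref{eq:mtt} and Theorem \ref{thm:period} give
\[
\cL(g^\circ,\phi_2)\sim\mu^S_{\xi_1}(k-l-1,\phi_1)\,\mu^S_{\xi_2}(k-2,\phi_2).
\]
Combining these relations with \eqref{eq:kummer} and Proposition \ref{prop:rankin}, we obtain, with congruences modulo $\varpi$,
\begin{align*}
\phi(\mu^S_{h,j})\equiv\mu^S_h(k-2,\phi_2)\sim\cL(h^\circ,\phi_2)&\equiv\cL(g^\circ,\phi_2)\\
&\sim\mu^S_{\xi_1}(k-l-1,\phi_1)\,\mu^S_{\xi_2}(k-2,\phi_2)\equiv\phi(\mu^S_{\xi_1,j}\,\mu^S_{\xi_2,j}).
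\end{align*}
This holds for infinitely many $\phi$, so Lemma \ref{lem:detect} applies.
\end{proof}

\section{Selmer groups}\label{sec:selmer}

\subsection{Background}
Let $\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside $\Sigma$, and $G_\Sigma=\Gal(\Q_\Sigma/\Q)$. Let $T_f^-$ be the unramified rank one quotient of $T_f|_{G_p}$ provided by ordinarity. Put $T_{f,p}=T_f^-$, and $T_{f,r}=T_f$ for $r\neq p$. Write
\[
D_\sigma=T_\sigma\otimes\chi_\cyc^{-j}\otimes K_{\mathfrak p}/\cO,\qquad A=A_{\sigma,j}=T_f\otimes D_\sigma,
\]
and $A_w=T_{f,r}\otimes D_\sigma$ for a prime $w\mid r$ of $\Q_\cyc$. Let $S'=\{p\}\cup(\Sigma_1\smallsetminus S)$. Greenberg's Selmer group \cite{Gr1} is
\[
\Sel^S(A)=\ker\Big(H^1(\Q_\Sigma/\Q_\cyc,A)\to\bigoplus_{w\mid S'}H^1(\cI_w,A_w)\Big),
\]
where $\cI_w$ is the inertia group of $\Q_{\cyc,w}$. Its dual $X^S_{\sigma,j}$ is a finitely generated $\Lambda$-module. We need one local fact \cite[Proposition 2.4]{GV}: for $r\neq p$, the dual of $\bigoplus_{w\mid r}H^1(\Q_{\cyc,w},A)$ is a torsion $\Lambda$-module with characteristic ideal $(\mathcal P_r(\sigma))$. By \eqref{eq:rank},
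\begin{equation}\label{eq:local}
\bigoplus_{w\mid r}H^1(\Q_{\cyc,w},A)\text{ is cofinitely generated over $\cO$, of corank }\lb(\mathcal P_r(\sigma)).
\end{equation}

\subsection{The mapping fibre}
Call a discrete $\cO[G_\Sigma]$-module $D$ \emph{triangular} if it is a union of finite submodules whose composition factors have dimension one over $\F$. Let $H^i_S(D)$ be the cohomology of the mapping fibre (the cone shifted by $-1$) of the map of continuous cochain complexes
\[
C^\bullet(G_\Sigma,T_f\otimes D)\longrightarrow\bigoplus_{r\in S'}C^\bullet(G_r,T_{f,r}\otimes D).
\]
Both complexes are exact functors of $D$, so short exact sequences of modules give long exact sequences for $H^\bullet_S$. By construction there is also an exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^i_S(D)\to H^i(G_\Sigma,T_f\otimes D)\to\bigoplus_{r\in S'}H^i(G_r,T_{f,r}\otimes D)\to H^{i+1}_S(D)\to\cdots.
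\end{equation}
If $D$ is triangular, the composition factors of $T_f\otimes D$ are two-dimensional by (irr-$f$). Hence
\begin{equation}\label{eq:H0}
H^0_S(D)=H^0(G_\Sigma,T_f\otimes D)=0 .
\end{equation}
Let $D_\infty$ be the module of locally constant functions $\Gamma\to D$, which is coinduced from $\Gal(\Q_\Sigma/\Q_\cyc)$. The functor $D\mapsto D_\infty$ is exact, and it preserves triangularity because $\Gamma$ is pro-$p$. Translation by $\Gamma$ commutes with $G_\Sigma$ and gives an exact sequence
\begin{equation}\label{eq:gamma}
0\to D\to D_\infty\xrightarrow{\ \gamma-1\ }D_\infty\to0 .
\end{equation}

\begin{lemma}\label{lem:H2}
Let $M$ be a finite triangular module killed by $\varpi$. If $H^1_S(M_\infty)$ is finite, then $H^2_S(M_\infty)=0$.
\end{lemma}

\begin{proof}
We first show that $\dim_\F H^1_S(M)=\dim_\F H^2_S(M)$. Put $B=T_f\otimes M$. By (irr-$f$), the Cartier dual of $B$ has no invariants. The Poitou--Tate sequence \cite[I, Theorem 4.10]{Mil} then shows that $H^2(G_\Sigma,B)\to\bigoplus_{r\in S'}H^2(G_r,B)$ is onto. So is $H^2(G_p,B)\to H^2(G_p,T_f^-\otimes M)$, as $G_p$ has cohomological dimension $2$. Thus \eqref{eq:les} stays exact if we end it with $0$ after the local $H^2$ terms.

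By Tate's formulas \cite[I, Theorems 2.8 and 5.1]{Mil}, the Euler characteristic $\dim H^0-\dim H^1+\dim H^2$ of the local term is $0$ at $r\neq p$ and $-\dim M$ at $p$. That of the global term is minus the dimension of the $(-1)$-eigenspace of complex conjugation on $B$. This is also $-\dim M$, since $T_f$ is odd. The alternating sum of dimensions in \eqref{eq:les}, with \eqref{eq:H0}, now gives the asserted equality.

By \eqref{eq:gamma} and \eqref{eq:H0} there is an exact sequence
\[
0\to H^1_S(M)\to H^1_S(M_\infty)\xrightarrow{\gamma-1}H^1_S(M_\infty)\xrightarrow{\ \partial\ }H^2_S(M)\to H^2_S(M_\infty)\xrightarrow{\gamma-1}H^2_S(M_\infty).
\]
As $H^1_S(M_\infty)$ is finite, the image of $\partial$ has dimension $\dim H^1_S(M)=\dim H^2_S(M)$. So $\partial$ is onto, and $\gamma-1$ is injective on $H^2_S(M_\infty)$. But each element of this group is killed by $(\gamma-1)^{p^n}=\gamma^{p^n}-1$ for large $n$, so the group is zero.
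\end{proof}

\begin{proposition}\label{prop:selmer}
Let $M_\sigma=D_\sigma[\varpi]$. For every $S\subset\Sigma_1$ we have, in $\Z_{\geq0}\cup\{\infty\}$,
\[
\lb(X^S_{\sigma,j})+\sum_{r\in\Sigma_1\smallsetminus S}\lb(\mathcal P_r(\sigma))=\lb(X^{\Sigma_1}_{\sigma,j})=\dim_\F H^1_{\Sigma_1}(M_{\sigma,\infty}).
\]
\end{proposition}

\begin{proof}
Write $D=D_\sigma$ and $M=M_\sigma$; these are triangular by (red-$h$). By Shapiro's lemma and \eqref{eq:H0}, the sequence \eqref{eq:les} for $D_\infty$ reads
\begin{equation}\label{eq:shapiro}
0\to\bigoplus_{w\mid S'}H^0(\Q_{\cyc,w},A_w)\to H^1_S(D_\infty)\to H^1(\Q_\Sigma/\Q_\cyc,A)\xrightarrow{\loc_S}\bigoplus_{w\mid S'}H^1(\Q_{\cyc,w},A_w)\to H^2_S(D_\infty).
\end{equation}
For $w\nmid p$ there are no non-zero unramified classes, since the absolute Galois group of the residue field has order prime to $p$. For the unique $w\mid p$, let $Z^0$ and $Z^1$ be the kernel and cokernel of $\Frob_p-1$ on $A_w^{\cI_w}$. Then $Z^0=H^0(\Q_{\cyc,w},A_w)$, and $Z^1$ is the group of unramified classes in $H^1(\Q_{\cyc,w},A_w)$. Both are cofinitely generated over $\cO$, with the same corank, and
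\[
\Sel^S(A)=\loc_S^{-1}(Z^1).
\]
By \eqref{eq:local} and \eqref{eq:shapiro}, either all the groups $\Sel^S(A)$ and $H^1_S(D_\infty)$, for $S\subset\Sigma_1$, are cofinitely generated over $\cO$, or none of them is. The sequence $0\to M_\infty\to D_\infty\xrightarrow{\varpi}D_\infty\to0$ gives
\[
H^1_S(M_\infty)=H^1_S(D_\infty)[\varpi],\qquad 0\to H^1_S(D_\infty)/\varpi\to H^2_S(M_\infty)\to H^2_S(D_\infty)[\varpi]\to0 .
\]
If none is cofinitely generated, then $H^1_{\Sigma_1}(M_\infty)$ is infinite by Nakayama's lemma, and all three members of the formula are $\infty$.

Otherwise $H^1_S(M_\infty)$ is finite for every $S$, so $H^2_S(M_\infty)=0$ by Lemma \ref{lem:H2}. Hence $H^1_S(D_\infty)$ is divisible, $H^2_S(D_\infty)=0$, and $\loc_S$ is onto. The surjectivity shows that $\Sel^{\Sigma_1}(A)/\Sel^S(A)$ is the sum of the groups \eqref{eq:local} over $r\in\Sigma_1\smallsetminus S$, which proves the first equality. It also shows that $\Sel^{\Sigma_1}(A)/\ker\loc_{\Sigma_1}\cong Z^1$, whereas $H^1_{\Sigma_1}(D_\infty)/Z^0\cong\ker\loc_{\Sigma_1}$. So $\Sel^{\Sigma_1}(A)$ has the same corank as $H^1_{\Sigma_1}(D_\infty)$. The latter group is divisible, so its corank is the dimension of its $\varpi$-torsion $H^1_{\Sigma_1}(M_\infty)$.
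\end{proof}

\section{Congruence of the characteristic ideals}\label{sec:algebraic}

\begin{theorem}\label{thm:algebraic}
If $S$ contains $\Sigma_0$ and the primes dividing $(N,M_0)$, then $\lb(X^S_{h,j})=\lb(X^S_{\xi_1,j})+\lb(X^S_{\xi_2,j})$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:euler} and Proposition \ref{prop:selmer}, we may assume that $S=\Sigma_1$. Hypothesis (red-$h$) gives an exact sequence $0\to M_{\xi_1}\to M_h\to M_{\xi_2}\to0$. By \eqref{eq:H0} it induces an exact sequence
\[
0\to H^1_S(M_{\xi_1,\infty})\to H^1_S(M_{h,\infty})\to H^1_S(M_{\xi_2,\infty})\to H^2_S(M_{\xi_1,\infty}).
\]
If the first group is infinite, so is the second. If it is finite, the last group vanishes by Lemma \ref{lem:H2}. In both cases the dimension of the second group is the sum of the dimensions of the first and the third. Now apply Proposition \ref{prop:selmer}.
\end{proof}

\section{Iwasawa main conjecture modulo $\varpi$}\label{sec:imc}

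\begin{theorem}\label{thm:main}
Assume the hypotheses of Theorem \ref{A}, and suppose that \eqref{IMC} holds for $\sigma=\xi_1$ and $\sigma=\xi_2$. Then it holds for $\sigma=h$. In particular, if $\cE_{h,j}$ is a unit, then $(\mu_{h,j})\equiv C_\Lambda(X_{h,j})\bmod\varpi$, and $\mu_{h,j}$ is a unit exactly when $C_\Lambda(X_{h,j})=\Lambda$.
\end{theorem}

\begin{proof}
Let $q_\sigma=\sum_{r\in\Sigma_1}\lb(\mathcal Q_r(\sigma))$, which is finite. By \eqref{eq:imprim} and Proposition \ref{prop:selmer},
\[
\lb(\mu^{\Sigma_1}_{\sigma,j})=\lb(\mu_{\sigma,j})+q_\sigma,\qquad
\lb(X^{\Sigma_1}_{\sigma,j})=\lb(\cE_{\sigma,j})+\lb(X_{\sigma,j})+q_\sigma .
\]
So \eqref{IMC} is equivalent to $\lb(\mu^{\Sigma_1}_{\sigma,j})=\lb(X^{\Sigma_1}_{\sigma,j})$. By Theorems \ref{thm:analytic} and \ref{thm:algebraic} with $S=\Sigma_1$, the sum of these equalities for $\xi_1$ and $\xi_2$ is the equality for $h$. The last assertion holds because the units of $\Lambda$ are the elements with $\lb=0$.
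\end{proof}

\section{Examples}\label{sec:examples}

Let $p=5$, and let $h$ be the newform of weight $2$ and level $11$, which is also used in \cite[\S7]{JSV}. Then $\{\xi_1,\xi_2\}=\{\omega,1\}$, $M_0=1$, $\Sigma_0=\{11\}$ and $a(11,h)=1$. Moreover $11\equiv1\bmod5$, and $\gamma_{11}$ generates $\Gamma$. Let $f$ have trivial character and satisfy the hypotheses of Theorem \ref{A}.

\begin{example}\label{ex:1}
Suppose that $11\nmid N$. For each $\sigma$ we have $\mathcal P_{11}(\sigma)=\mathcal Q_{11}(\sigma)\equiv1-a(11,f)\gamma_{11}+\gamma_{11}^2\bmod\varpi$. Put $\epsilon=2$ if $a(11,f)\equiv2\bmod\varpi$, and $\epsilon=0$ otherwise. Then
\[
\lb(\mu_{h,j})=\lb(\mu_{\xi_1,j})+\lb(\mu_{\xi_2,j})+\epsilon,\qquad
\lb(X_{h,j})=\lb(X_{\xi_1,j})+\lb(X_{\xi_2,j})+\epsilon .
\]
This holds for every lattice $T_h$ and every $j$ with $1\leq j\leq k-2$.
\end{example}

\begin{example}\label{ex:2}
Suppose that $11$ exactly divides $N$ and that $a(11,f)=11^{k/2-1}$. Both forms are special at $11$, and $P_{11}(h,Y)=(1-a(11,f)Y)(1-11\,a(11,f)Y)$. Modulo $\varpi$ we get $\mathcal P_{11}(h)\equiv(1-\gamma_{11})^2$, whereas $\mathcal Q_{11}(h)$, $\mathcal Q_{11}(\xi_i)$ and $\mathcal P_{11}(\xi_i)$ are all congruent to $1-\gamma_{11}$. Hence
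\[
\lb(\mu_{h,j})=\lb(\mu_{\xi_1,j})+\lb(\mu_{\xi_2,j})+1,\qquad
\lb(X_{h,j})=\lb(X_{\xi_1,j})+\lb(X_{\xi_2,j}).
\]
The extra $1$ is $\lb(\cE_{h,j})$. So if the two twists of $f$ satisfy the main conjecture and have vanishing $\mu$-invariants, the factor $\cE_{h,j}$ cannot be left out of \eqref{IMC}.
\end{example}

\begin{thebibliography}{MTT}

\bibitem[Bou]{Bou} T. Bouganis, \emph{Special values of $L$-functions and false Tate curve extensions II}, arXiv:0801.3939.

\bibitem[Car]{Car} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 409--468.

\bibitem[DG]{DG} D. Delbourgo and H. Gilmore, \emph{Controlling $\lambda$-invariants for the double and triple product $p$-adic $L$-functions}, J. Th\'eor. Nombres Bordeaux \textbf{33} (2021).

\bibitem[DR]{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in: Modular functions of one variable II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

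\bibitem[FS]{FS} O. Fouquet and J. P. Saha, \emph{Congruences of algebraic $L$-functions of motives}, arXiv:1410.1347.

\bibitem[Gr1]{Gr1} R. Greenberg, \emph{Iwasawa theory for $p$-adic representations}, Adv. Stud. Pure Math. \textbf{17} (1989), 97--137.

\bibitem[Gr2]{Gr2} R. Greenberg, \emph{Iwasawa theory, projective modules, and modular representations}, Mem. Amer. Math. Soc. \textbf{211} (2011), no. 992.

\bibitem[GV]{GV} R. Greenberg and V. Vatsal, \emph{On the Iwasawa invariants of elliptic curves}, Invent. Math. \textbf{142} (2000), 17--63.

\bibitem[H1]{H1} H. Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms I}, Invent. Math. \textbf{79} (1985), 159--195.

\bibitem[H2]{H2} H. Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms II}, Ann. Inst. Fourier \textbf{38} (1988), no. 3, 1--83.

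\bibitem[H3]{H3} H. Hida, \emph{Modules of congruence of Hecke algebras and $L$-functions associated with cusp forms}, Amer. J. Math. \textbf{110} (1988), 323--382.

\bibitem[H4]{H4} H. Hida, \emph{Modular forms and Galois cohomology}, Cambridge Stud. Adv. Math. \textbf{69}, Cambridge Univ. Press, 2000.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[JSV]{JSV} S. Jha, S. Shekhar and R. Vangala, \emph{Iwasawa theory for Rankin-Selberg product at an Eisenstein prime}, arXiv:2209.04482.

\bibitem[Ka]{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[KLZ]{KLZ} G. Kings, D. Loeffler and S. L. Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017), 1--122.

\bibitem[Kit]{Kit} K. Kitagawa, \emph{On standard $p$-adic $L$-functions of families of elliptic cusp forms}, Contemp. Math. \textbf{165} (1994), 81--110.

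\bibitem[MTT]{MTT} B. Mazur, J. Tate and J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986), 1--48.

\bibitem[Mil]{Mil} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[Miy]{Miy} T. Miyake, \emph{Modular forms}, Springer, 1989.

\bibitem[Nek]{Nek} J. Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[RSV]{RSV} A. Ray, R. Sujatha and V. Vatsal, \emph{Iwasawa invariants for symmetric square representations}, arXiv:2111.14304.

\bibitem[Sh]{Sh} G. Shimura, \emph{The special values of the zeta functions associated with cusp forms}, Comm. Pure Appl. Math. \textbf{29} (1976), 783--804.

\bibitem[SU]{SU} C. Skinner and E. Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. \textbf{195} (2014), 1--277.

\bibitem[Vat]{Vat} V. Vatsal, \emph{Canonical periods and congruence formulae}, Duke Math. J. \textbf{98} (1999), 397--419.

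\end{thebibliography}

\end{document}
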